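\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A Short Proof of Well-Posedness for One-Dimensional Nonlinear Schr\"odinger Equations with Nonhomogeneous Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bona, Sun and Zhang proved that the Dirichlet problem for the nonlinear Schr\"odinger equation is locally well posed in $H^s$ for $0\le s<\frac52$, half-integers excepted, with boundary data in $H^{(2s+1)/4}$ on a half line and in $H^{(s+1)/2}$ on an interval. We give one short proof for both domains and for their full range of exponents. It includes Lipschitz dependence, unconditional uniqueness of mild solutions and their global results. On the half line, the boundary wave is a free wave plus an average of dilates of another. On the interval, the boundary data are carried by two half-line waves with linear weights, and Plancherel's theorem bounds the error. Taking differences in time then turns the $L^2$ estimates into $H^s$ estimates.
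\end{abstract}

\section{Introduction}

We consider the nonlinear Schr\"odinger equation with Dirichlet data on the half line,
\begin{equation}\label{half}
\begin{cases}
iu_t+u_{xx}+\lambda|u|^{p-2}u=0, & x>0,\ t>0,\\
u(x,0)=\phi(x),\quad u(0,t)=h(t),
\end{cases}
\end{equation}
and on a bounded interval,
\begin{equation}\label{finite}
\begin{cases}
iu_t+u_{xx}+\lambda|u|^{p-2}u=0, & 0<x<L,\ t>0,\\
u(x,0)=\phi(x),\quad u(0,t)=h_1(t),\quad u(L,t)=h_2(t),
\end{cases}
\end{equation}
where $\lambda\in\R\setminus\{0\}$. In \eqref{finite} we write $h=(h_1,h_2)$.

These problems describe waves driven from the ends of a medium. Regular data were treated by Carroll and Bu \cite{CB} and by Strauss and Bu \cite{SB}, and rough data on the half line by Holmer \cite{H}. Bona, Sun and Zhang \cite{BSZ} then developed the $H^s$ theory on both domains. Our purpose is to prove their theorems by more elementary means.

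Throughout, we assume
\begin{equation}\label{standing}
p\ge3,\qquad 0\le s<\tfrac52,\quad s\neq\tfrac12,\qquad p\ge4\ \text{ if } s>2 .
\end{equation}
This is what the standing conditions of \cite{BSZ} amount to for $s<\frac52$, except that $s=\frac32$ is excluded there. When $s>\frac12$ the data must also be compatible:
\begin{equation}\label{compat}
\phi(0)=h(0)\ \text{ in \eqref{half}},\qquad \phi(0)=h_1(0),\ \ \phi(L)=h_2(0)\ \text{ in \eqref{finite}}.
\end{equation}

We say that a problem is \emph{locally well posed in $H^s\times H^{s'}$} if, for all $T,\gamma>0$, there is $T^*\in(0,T]$ with the following property. All data with $\|\phi\|_{H^s}+\|h\|_{H^{s'}(0,T)}\le\gamma$ have a solution $u\in C([0,T^*];H^s)$, both weak and mild in the sense of Definition \ref{def}, and the map $(\phi,h)\mapsto u$ is Lipschitz in these norms. The uniqueness classes are given in the theorems.

\begin{theorem}\label{T1}
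Problem \eqref{half} is locally well posed in $H^s\times H^{(2s+1)/4}$ in the following cases.
\begin{itemize}
\item[(i)] $s>\frac12$. The solution is the only distributional solution in $C([0,T^*];H^s)$ that takes the data.
\item[(ii)] $s<\frac12$ and $p<\frac{6-4s}{1-2s}$. The solution lies in $L^q(0,T^*;L^r(\R^+))$ whenever $\frac1q+\frac1{2r}=\frac14$ and $2\le r\le\infty$. It is the only weak solution that lies in $L^q(0,T^*;L^\infty(\R^+))$ for some $q>p-2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Problem \eqref{finite} is locally well posed in $H^s\times H^{(s+1)/2}$ in the following cases.
\begin{itemize}
\item[(i)] $s>\frac12$. The solution is the only distributional solution in $C([0,T^*];H^s)$ that takes the data.
\item[(ii)] $s<\frac12$ and $p\le4$. The solution is the only weak solution in $L^4((0,L)\times(0,T^*))$.
\end{itemize}
\end{theorem}

\begin{theorem}[unconditional uniqueness]\label{T3}
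In every case of Theorems \ref{T1} and \ref{T2}, there is exactly one mild solution in $C([0,T^*];H^s)$.
\end{theorem}

A solution in \cite{BSZ} is by definition a mild solution. Theorem \ref{T3} therefore contains both the conditional and the unconditional uniqueness theorems of that paper.

\begin{theorem}\label{T4}
Let $s\ge1$. If $\lambda>0$, suppose that $p\le4$ in \eqref{half} and $p\le\frac{10}3$ in \eqref{finite}. For data that also satisfy $\|h\|_{H^1(0,T)}\le\gamma$, Theorems \ref{T1} and \ref{T2} hold with $T^*=T$. In particular, both problems are globally well posed in $H^s$ for $h\in H^{(s+1)/2}_{loc}$.
\end{theorem}

Section 2 describes the method and fixes notation. Sections 3 and 4 contain the linear estimates for the half line and the interval. The local theorems are proved in Section 5 and the global one in Section 6. The Appendix contains a lemma on time cutoffs and an example on sharpness.

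\section{Overview}

Let $\Omega$ be $\R^+$ or $(0,L)$. A parabolic rescaling changes only $\lambda$, so we take $L=\pi$. Put $F(u)=\lambda|u|^{p-2}u$ and $\langle u,\psi\rangle=\int_\Omega u\psi\,dx$. Let $[v]$ denote $-v(0)$ on the half line and $v(\pi)-v(0)$ on the interval.

\begin{definition}\label{def}
Let $I=[0,T]$.
\begin{itemize}
\item[(a)] A \emph{strong} solution is a solution in $C(I;H^2)\cap C^1(I;L^2)$.
\item[(b)] For $s<2$, a \emph{mild} solution is a limit in $C(I;H^s)$ of strong solutions whose data converge to $(\phi,h)$ in $H^s\times H^{s'}(0,T)$. For $s\ge2$ it is a strong solution in $C(I;H^s)$.
\item[(c)] A \emph{weak} solution of $iu_t+u_{xx}+f=0$, where $f\in L^1(I;L^2+L^{4/3})$, is a function $u\in C(I;L^2)$ with $u(0)=\phi$ and
\begin{equation}\label{weak}
i\frac{d}{dt}\langle u,\psi\rangle+\langle u,\psi''\rangle+\langle f,\psi\rangle=[h\psi']\qquad\text{for all }\psi\in H^2\cap H^1_0 ,
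\end{equation}
in the sense of distributions in $t$. For the nonlinear problems, $f=F(u)$.
\end{itemize}
\end{definition}

Strong solutions are weak by Green's formula. So is any distributional solution in $C(I;H^s)$, $s>\frac12$, that takes the data. Indeed, after mollification in $t$ the equation puts $u$ in $H^2$, and Green's formula applies again.

\subsection{Earlier proofs and the present one}

In \cite{BSZ}, the linear solution on the half line is split into a free wave and an evanescent wave. The latter is handled by an oscillatory kernel bound and a $TT^*$ argument. On the interval, the sine series of the solution is cut into several pieces according to the distance from resonance, and these are estimated with the tools of \cite{Bo} and summation by parts. The half line has since been revisited with the unified transform \cite{FHM,KO} and with Bourgain spaces \cite{ET}, and half spaces are treated in \cite{A,FLL}. The Strichartz estimates of \cite{KO} again rest on an oscillatory kernel bound, while \cite{H,ET,A,FLL} require estimates for the boundary trace of the Duhamel term.

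Three observations replace this work.
\begin{enumerate}
\item The evanescent wave is the Poisson integral of a free wave, hence an average of its dilates; see \eqref{poisson}. It inherits the Strichartz estimates by Minkowski's inequality.
\item On the interval, we take the usual linear interpolant of $h_1$ and $h_2$ and replace each $h_j$ by its half-line wave; see \eqref{lift}. The error is a first $x$-derivative of these waves, which costs exactly half a time derivative of $h$.
\item The relevant operators commute with translations in time. If regularity is measured by time differences, the $H^s$ estimates follow from the $L^2$ estimates and a pointwise inequality for $F$. It then does not matter that $F(u)$ fails to vanish on $\partial\Omega$.
\end{enumerate}
No Bourgain spaces, Duhamel trace estimates, fractional chain rule or nonlinear interpolation are needed.

These ideas have antecedents. A dilation argument gives the $H^s$ bound for the evanescent wave in \cite{ET}. Cutting off a solution and controlling the commutator by local smoothing is a device of \cite{ST,BGT}. For the heat and KdV equations, interval problems are reduced to half-line problems in \cite{OMK}, by solving an integral equation. Trading space derivatives for time derivatives is due to Kato \cite{K} and, for fractional orders, to Pecher \cite{P}; Besov spaces in time are applied to boundary-value problems in \cite{A,FLL}. We do not know of an earlier use of \eqref{poisson} or \eqref{lift} for the present estimates. The a priori bound in Section 6 is a condensed form of the one in \cite{BSZ}.

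\subsection{Notation and standard facts}

Let $\Delta_D$ be the Dirichlet Laplacian on $\Omega$, let $H^s_D$ be the domain of $(1-\Delta_D)^{s/2}$, and put
\[
S(t)=e^{it\Delta_D},\qquad Gf(t)=i\int_{-\infty}^tS(t-\tau)f(\tau)\,d\tau .
\]
Besides the embedding, extension and interpolation properties of $H^s$, we use four classical facts. None involves nonzero boundary data.
\begin{itemize}
\item[(F1)] $\|e^{it\partial_x^2}\psi\|_{L^4(\R;L^\infty(\R))}\le C\|\psi\|_{L^2(\R)}$ \cite[Theorem 2.3.3]{C}.
\item[(F2)] With equivalent norms, $H^s_D=H^s(\Omega)$ for $0\le s<\frac12$, and $H^s_D=\{\psi\in H^s(\Omega):\psi|_{\partial\Omega}=0\}$ for $\frac12<s\le2$ \cite{G}.
\item[(F3)] If $\psi\in H^2_D$ and $f\in W^{1,1}(I;L^2)$, then $v=S(t)\psi+G(1_If)$ lies in $C(I;H^2_D)\cap C^1(I;L^2)$ and solves $iv_t+v_{xx}+f=0$ \cite[Section 4.1]{CH}.
\item[(F4)] The scalar Besov space $B^\alpha_{4,2}(0,1)$ embeds in $L^q(0,1)$ if $\alpha>0$ and $\frac1q>\frac14-\alpha$ \cite{Tr}.
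\end{itemize}

We work with functions defined for all $t\in\R$, and with the norms
\[
\|u\|_{\cL^qL^r}=\sup_{t\in\R}\|u\|_{L^q(t,t+1;L^r(\Omega))}.
\]
These are invariant under time translation, increase with $q$ and obey H\"older's inequality. Write $\delta_au(t)=u(t+a)-u(t)$. For a translation-invariant space $E$, put $B^0E=E$ and
\[
\|u\|_{B^sE}=\|u\|_E+\Big(\int_0^1\|\delta_au\|_E^2\,\frac{da}{a^{1+s}}\Big)^{1/2},\qquad 0<s<2 .
\]
This norm counts $s/2$ derivatives in time. A bounded linear map $E\to E'$ that commutes with translations is clearly bounded from $B^sE$ to $B^sE'$. Since $1+\int_0^1|e^{ia\tau}-1|^2a^{-1-s}da\simeq(1+|\tau|)^s$, Plancherel's theorem and the spectral theorem give, for $0<s<2$,
\begin{equation}\label{spec}
B^sH^b(\R)=H^{b+s/2}(\R),\qquad
\|\psi\|_{H^s_D}^2\simeq\|\psi\|_2^2+\int_0^1\|S(a)\psi-\psi\|_2^2\,\frac{da}{a^{1+s}} .
\end{equation}

Finally, set
\[
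\begin{array}{lll}
b=\frac14, & X=\cL^\infty L^2\cap\cL^4L^\infty & \text{on the half line},\\[3pt]
b=\frac12, & X=\cL^\infty L^2\cap\cL^4L^4 & \text{on the interval}.
\end{array}
\]
Solutions will be found in the Banach space $X^s=B^sX\cap C_b(\R;H^s(\Omega))$. We extend the boundary data from $(0,T)$ to $\R$ by a fixed bounded linear operator. The data then lie in the space $\cD^s$ of pairs $d=(\phi,h)\in H^s(\Omega)\times H^{b+s/2}(\R)$ that satisfy \eqref{compat} if $s>\frac12$.

\section{The linear equation on the half line}

\subsection{A solution formula}

For a Schwartz function $h(t)=\int e^{it\tau}\hat h(\tau)\,d\tau$ and $x\ge0$, define
\begin{equation}\label{V}
Vh(x,t)=\int_\R e^{it\tau-\kappa(\tau)x}\hat h(\tau)\,d\tau,\qquad
\kappa(\tau)=\begin{cases}\sqrt\tau,&\tau\ge0,\\ -i\sqrt{|\tau|},&\tau<0.\end{cases}
\end{equation}
This is the boundary integral of \cite{BSZ}, except that we do not require $h$ to vanish for $t<0$. Since $\kappa^2=\tau$, the function $Vh$ solves $iv_t+v_{xx}=0$ with $v(0,t)=h(t)$. The operator $V$ commutes with time translations.

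Introduce
\[
\psi_\pm(x)=\int_0^\infty e^{i\xi x}\,2\xi\,\hat h(\pm\xi^2)\,d\xi,\qquad
Pf(x)=\frac1\pi\int_\R\frac{f(xy)}{1+y^2}\,dy .
\]
For $x>0$, the operator $P$ sends $e^{i\xi x}$ to $e^{-|\xi|x}$. The substitutions $\tau=\pm\xi^2$ in \eqref{V} therefore give
\begin{equation}\label{poisson}
Vh(\cdot,t)=e^{it\partial_x^2}\psi_-+P\,e^{-it\partial_x^2}\psi_+\qquad\text{on }\R^+ .
\end{equation}

\subsection{Linear estimates}

\begin{proposition}\label{Vest}
For $0\le s\le2$,
\begin{gather}
\|Vh\|_{L^4(\R;L^\infty(\R^+))}\le C\|h\|_{H^{1/4}},\qquad
\|Vh\|_{C_b(\R;H^s(\R^+))}\le C\|h\|_{H^{(2s+1)/4}},\label{V1}\\
\sup_{x\ge0}\|\partial_xVh(x,\cdot)\|_{L^2(\R)}\le C\|h\|_{H^{1/2}}.\label{V2}
\end{gather}
\end{proposition}

\begin{proof}
By Minkowski's inequality,
\[
\|Pf\|_{L^r(\R^+)}\le\frac1\pi\int_\R\frac{|y|^{-1/r}}{1+y^2}\,dy\ \|f\|_{L^r(\R)},
\]
and the integral is finite for $r=2$ and $r=\infty$. Since $(Pf)''=-P(f'')$, interpolation shows that $P$ is bounded from $H^s(\R)$ to $H^s(\R^+)$. Also
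\[
\|\psi_\pm\|_{H^s}^2\le C\int_\R(1+|\tau|)^s|\tau|^{1/2}|\hat h(\tau)|^2\,d\tau\le C\|h\|^2_{H^{(2s+1)/4}} .
\]
Hence \eqref{V1} follows from \eqref{poisson} and (F1). Estimate \eqref{V2} is Plancherel's theorem in $t$, because $|\kappa e^{-\kappa x}|\le|\tau|^{1/2}$.
\end{proof}

On the half line we put $w_h=Vh$ and $g_h=0$. By odd reflection, (F1) also gives $\|S(t)\psi\|_X\le C\|\psi\|_2$.

\section{The linear equation on a finite interval}

\subsection{Lifting the boundary data}

For a pair $h=(h_1,h_2)$ of Schwartz functions, put
\begin{equation}\label{lift}
w_h(x,t)=\Big(1-\frac x\pi\Big)Vh_1(x,t)+\frac x\pi\,Vh_2(\pi-x,t).
\end{equation}
Then $w_h=h$ on $\partial\Omega$, and
\[
g_h:=(i\partial_t+\partial_x^2)w_h=-\frac2\pi\Big((\partial_xVh_1)(x,t)+(\partial_xVh_2)(\pi-x,t)\Big).
\]
Squaring \eqref{V2} and integrating over $0<x<\pi$ gives $\|g_h\|_{L^2(\Omega\times\R)}\le C\|h\|_{H^{1/2}}$. This is the only step that needs more boundary regularity than on the half line.

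\subsection{Linear estimates}

The first estimate below is Zygmund's \cite{Z}, with a short-time gain that is implicit in \cite{Bo}. The second follows by a dyadic splitting like that of Christ and Kiselev \cite{CK}.

\begin{proposition}\label{L4}
If $J$ is a time interval with $|J|\le1$, then
\[
\|S(t)\psi\|_{L^4(\Omega\times J)}\le C|J|^{1/8}\|\psi\|_2,\qquad
\|G(1_Jf)\|_X\le C|J|^{1/8}\|f\|_{L^{4/3}(\Omega\times J)} .
\]
\end{proposition}

\begin{proof}
By odd reflection and density, it suffices for the first estimate to consider a finite sum $u=\sum c_ne^{inx-in^2t}$ with $\sum|c_n|^2=1$. Then
\[
\int_{-\pi}^\pi|u|^4dx=2\pi\sum_k|\beta_k(t)|^2,\qquad \beta_k(t)=\sum_nc_{n+k}\bar c_n\,e^{-2inkt}.
\]
For $|k|\le|J|^{-1/2}$ use $|\beta_k|\le1$. For the other $k$, cover $J$ by intervals of length $\pi/|k|$, which is a period of $\beta_k$. Parseval's identity gives
\[
\int_J|\beta_k|^2dt\le\big(|J|+\pi|J|^{1/2}\big)\sum_n|c_{n+k}|^2|c_n|^2 .
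\]
Each range of $k$ contributes at most $C|J|^{1/2}$, which proves the first estimate.

By duality, for every interval $Q\subset J$ the function
\begin{equation}\label{psiQ}
\psi_Q=i\int_QS(-\tau)f(\tau)\,d\tau
\end{equation}
satisfies $\|\psi_Q\|_2\le C|Q|^{1/8}\|f\|_{L^{4/3}(\Omega\times Q)}$. This bounds $G(1_Jf)$ in $\cL^\infty L^2$. It also gives the $\cL^4L^4$ bound outside $J$, where $G(1_Jf)$ is $0$ or $S(t)\psi_J$. Almost everywhere on $J$,
\[
G(1_Jf)(t)=\sum_Q1_{Q^+}(t)\,S(t)\psi_{Q^-},
\]
where $Q$ runs over the dyadic subintervals of $J$, with left and right halves $Q^-$ and $Q^+$. Each term has $L^4$ norm at most $C|Q|^{1/4}\|f\|_{L^{4/3}(\Omega\times Q)}$. The terms with $|Q|=2^{-k}|J|$ have disjoint supports, and $\ell^{4/3}\subset\ell^4$. Their sum thus has norm at most $C(2^{-k}|J|)^{1/4}\|f\|_{L^{4/3}(\Omega\times J)}$. Now sum over $k\ge0$.
\end{proof}

\section{Local well-posedness}

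From here on the two domains are treated together.

\subsection{The linear problem}

Let $Y$ denote $\cL^mL^2$ with $1<m\le2$. On the interval we also allow $Y=\cL^{4/3}L^{4/3}$, and then $m=\frac43$. Sections 3 and 4 give
\begin{gather}
\|w_h\|_X+\|g_h\|_{\cL^2L^2}\le C\|h\|_{H^b},\qquad \|w_h\|_{C_b(\R;H^s)}\le C\|h\|_{H^{b+s/2}}\quad(0\le s\le2),\label{B1}\\
\|S(t)\psi\|_X\le C\|\psi\|_2,\qquad \|G(1_Jf)\|_X\le C|J|^\epsilon\|f\|_Y\quad(|J|\le1),\label{B2}
\end{gather}
for some $\epsilon>0$. When $Y=\cL^mL^2$, the last estimate follows from the one before it by the inequalities of Minkowski and H\"older, with $\epsilon=1-\frac1m$. The maps $h\mapsto w_h$ and $h\mapsto g_h$ extend to $H^b$ by continuity and commute with time translations. If $h\in H^{b+s/2}$ with $s>\frac12$, then $w_h=h$ on $\partial\Omega$.

Let $I=[0,\theta]$ with $\theta\le1$. For $d=(\phi,h)$ and all $t\in\R$, define
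\begin{equation}\label{U}
U(d,f)=w_h+S(t)\big(\phi-w_h(\cdot,0)\big)+G\big(1_I(g_h+f)\big).
\end{equation}

\begin{proposition}\label{lin}
Let $0\le s<2/m$, $s\ne\frac12$, $d\in\cD^s$ and $f\in B^sY$. On $I$, the function $U(d,f)$ is the only weak solution of $iu_t+u_{xx}+f=0$ with data $d$. With $C$ independent of $\theta$,
\[
\|U(d,f)\|_{X^s}\le C\|d\|_{\cD^s}+C\theta^\epsilon\|f\|_{B^sY}.
\]
\end{proposition}

\begin{proof}
Let $J\subset I$ be an interval. We have $\delta_aG(1_Jf)=G\delta_a(1_Jf)$, and $\delta_a(1_Jf)$ is supported in two intervals of length $|J|$. So \eqref{B2} and Lemma \ref{cut} give
\[
\|G(1_Jf)\|_{B^sX}\le C|J|^\epsilon\|1_Jf\|_{B^sY}\le C|J|^\epsilon\|f\|_{B^sY}.
\]
To the right of $J$ we have $G(1_Jf)=S(t)\psi_J$, with $\psi_J$ as in \eqref{psiQ}. Hence $\|S(a)\psi_J-\psi_J\|_2\le\|\delta_aG(1_Jf)\|_X$, and \eqref{spec} yields
\[
\|\psi_J\|_{H^s_D}\le C|J|^\epsilon\|f\|_{B^sY}.
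\]
Since $G(1_If)(t)=S(t)\psi_{I\cap(-\infty,t]}$, this function is bounded and continuous with values in $H^s_D$. Thus $\|G(1_If)\|_{X^s}\le C\theta^\epsilon\|f\|_{B^sY}$.

By \eqref{B1} and \eqref{spec},
\[
\|w_h\|_{X^s}+\|g_h\|_{B^s\cL^mL^2}\le C\|h\|_{H^{b+s/2}},
\]
so the previous paragraph also bounds $G(1_Ig_h)$. By (F2) and \eqref{compat}, $\psi=\phi-w_h(\cdot,0)$ lies in $H^s_D$. As $\delta_aS(t)\psi=S(t)(S(a)\psi-\psi)$, \eqref{B2} and \eqref{spec} give $\|S(t)\psi\|_{X^s}\le C\|\psi\|_{H^s_D}$. This proves the estimate.

When $h$ is Schwartz, $\psi\in H^2_D$ and $f\in C^1(I;L^2)$, identity \eqref{weak} follows from (F3) and Green's formula. The general case follows by density and the estimate with $s=0$. If $v$ is the difference of two weak solutions, then $(1-\Delta_D)^{-1}v$ is a strong solution of the unforced linear problem with zero data. Its $L^2$ norm is constant, so $v=0$.
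\end{proof}

\begin{lemma}\label{dt}
If $d\in\cD^2$ and $f\in C^1(I;L^2)$, then $u=U(d,f)$ is a strong solution of the linear problem, and $u_t=U\big((i\phi''+if(0),h'),f_t\big)$ on $I$.
\end{lemma}

\begin{proof}
Since $\delta_ah/a\to h'$ in $H^b$, \eqref{B1} gives $\partial_tw_h=w_{h'}$ and $\partial_tg_h=g_{h'}$. So (F3) applies to $u-w_h$, and $u$ is strong. Write the last term of \eqref{U} as $i\int_0^tS(\tau)(g_h+f)(t-\tau)\,d\tau$ and differentiate. This gives $u_t=w_{h'}+S(t)\zeta+G(1_I(g_{h'}+f_t))$ for some $\zeta\in L^2$. The equation at $t=0$ shows that $\zeta=i\phi''+if(0)-w_{h'}(\cdot,0)$.
\end{proof}

\subsection{The nonlinear problem for $s<2$}

We use two indices, so that one contraction gives both existence and persistence of regularity. Let $s_0\le s<2$, both different from $\frac12$. Suppose that $(s_0,p)$ satisfies the hypotheses of Theorem \ref{T1} or \ref{T2}, according to the domain, and that $s\le1$ if $s_0<\frac12$. Choose
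\[
\begin{array}{lll}
Z=\cL^4L^4, & Y=\cL^{4/3}L^{4/3} & \text{on the interval when } s_0<\frac12,\\[3pt]
Z=\cL^{m(p-2)}L^\infty, & Y=\cL^mL^2 & \text{otherwise},
\end{array}
\]
where in the second line $m>1$ is close to $1$. In both cases $s<2/m$. H\"older's inequality, with $p\le4$ in the first case, gives
\begin{equation}\label{holder}
\big\||z_1|^{p-3}z_2\,v\big\|_Y\le C\|z_1\|_Z^{p-3}\|z_2\|_Z\|v\|_X .
\end{equation}

Moreover, $X^{s_0}$ embeds in $Z$. This is immediate unless $\Omega=\R^+$ and $s_0<\frac12$. In that case the hypothesis on $p$ reads $p-2<4/(1-2s_0)$, so for $m$ close to $1$ the exponent $q=m(p-2)$ satisfies $\frac1q>\frac14-\frac{s_0}2$. If $s_0=0$, then $q<4$ and we are done. If $s_0>0$, apply (F4) on unit intervals to $n(t)=\|u(t)\|_\infty$, noting that $|\delta_an(t)|\le\|\delta_au(t)\|_\infty$.

\begin{proposition}\label{contr}
Let $\gamma>0$, and let $\theta$ be small enough in terms of $\gamma$. For every $d\in\cD^s$ with $\|d\|_{\cD^{s_0}}\le\gamma$, the iterates
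\[
u_0=U(d,0),\qquad u_{n+1}=U(d,F(u_n))
\]
converge in $X^s$ to a function $u$ that is a weak solution on $I$. It satisfies $\|u\|_{X^{s_0}}\le C(\gamma)$, and $d\mapsto u\in X^s$ is Lipschitz on $\cD^s$-bounded sets of such data.
\end{proposition}

\begin{proof}
Regard $F$ as a map of $\R^2$. Then $|F'(z)|\le C|z|^{p-2}$ and, for $z\neq0$, $|F''(z)|\le C|z|^{p-3}$. Let $\rho$ be the sum of $|u|$, $|v|$ and their time translates by $a$. Writing $F(u)-F(v)=\int_0^1F'(v+\xi(u-v))\,d\xi\,(u-v)$, we obtain
\begin{equation}\label{point}
\begin{aligned}
|F(u)-F(v)|&\le C\rho^{p-2}|u-v|,\\
|\delta_a(F(u)-F(v))|&\le C\rho^{p-2}|\delta_a(u-v)|+C\rho^{p-3}|u-v|\big(|\delta_au|+|\delta_av|\big).
\end{aligned}
\end{equation}
If $u$ and $v$ have norm at most $M$ in $X^{s_0}$, then \eqref{holder} gives, for $\sigma\in\{s_0,s\}$,
\begin{equation}\label{tame}
\|F(u)-F(v)\|_{B^\sigma Y}\le CM^{p-2}\|u-v\|_{X^\sigma}+CM^{p-3}\|u-v\|_{X^{s_0}}\big(\|u\|_{X^\sigma}+\|v\|_{X^\sigma}\big).
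\end{equation}

Suppose that $\|d\|_{\cD^s}\le R$, and give $X^s$ the equivalent norm
\[
\|u\|_*=\|u\|_{X^{s_0}}+R^{-1}\|u\|_{X^s}.
\]
Put $\Phi u=U(d,F(u))$. By Proposition \ref{lin}, $\|\Phi0\|_*\le C(\gamma+1)=:M/2$. On the ball $\|u\|_*\le M$, that proposition and \eqref{tame} give
\[
\|\Phi u-\Phi v\|_*\le C\theta^\epsilon M^{p-2}\|u-v\|_* ,
\]
where $C$ and $M$ do not depend on $R$. If $C\theta^\epsilon M^{p-2}\le\frac12$, then $\Phi$ is a contraction of this ball. The fixed points for two data $d,\tilde d$ satisfy $\|u-\tilde u\|_*\le2\|U(d-\tilde d,0)\|_*$.
\end{proof}

\subsection{The nonlinear problem for $s\ge2$}

For $d\in\cD^2$, put $d'=(i\phi''+iF(\phi),h')\in\cD^0$. The next lemma requires no further smallness of $\theta$.

\begin{lemma}\label{strong}
Suppose that $d\in\cD^2$ and that the iterates $u_n$ converge to $u$ in $X^1$. Then $u$ is a strong solution on $I$, and $u_t$ is the only solution in $C(I;L^2)$ of
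\begin{equation}\label{yeq}
y=U(d',F'(u)y).
\end{equation}
\end{lemma}

\begin{proof}
If $v\in C(I;H^1)\cap C^1(I;L^2)$, then $F(v)\in C^1(I;L^2)$ with derivative $F'(v)v_t$. By Lemma \ref{dt} and induction, $y_n=\partial_tu_n$ lies in $C(I;L^2)$ and $y_{n+1}=U(d',F'(u_n)y_n)$.

The coefficients $F'(u_n)$ converge uniformly to $F'(u)$. Let $K$ bound them all. In the norm $\sup_Ie^{-2Kt}\|y(t)\|_2$, the maps $y\mapsto U(d',F'(u_n)y)$ and their pointwise limit are contractions with ratio $\frac12$. Hence \eqref{yeq} has a unique solution $y$, and $\|y_{n+1}-y\|\le\frac12\|y_n-y\|+o(1)$. So $y_n\to y$, and $u\in C^1(I;L^2)$ with $u_t=y$. Lemma \ref{dt} with $f=F(u)$ shows that $u$ is strong.
\end{proof}

\begin{proposition}\label{high}
Let $2\le s<\frac52$ and $\gamma>0$, and let $\theta$ be small enough in terms of $\gamma$. Every $d\in\cD^s$ with $\|d\|_{\cD^1}\le\gamma$ has a strong solution $u\in C(I;H^s)$, and $d\mapsto u$ is Lipschitz on $\cD^s$-bounded sets of such data.
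\end{proposition}

\begin{proof}
Proposition \ref{contr}, with both indices equal to $1$, and Lemma \ref{strong} give a strong solution $u\in X^1$ that is Lipschitz in $d$. Put $\sigma=s-2<\frac12$, $W=\cL^\infty L^\infty$ and $Y=\cL^2L^2$. The inequality $\|\psi\|_\infty^2\le C\|\psi\|_{H^1}\|\psi\|_2$ and the Cauchy--Schwarz inequality give
\[
\int_0^1\|\delta_av\|_W^2\frac{da}{a^{1+\sigma}}\le C\|v\|_{X^1}\int_0^1\frac{\|\delta_av\|_X}{a}\,\frac{da}{a^{\sigma}}\le C\|v\|_{X^1}^2 .
\]
Thus $X^1$ embeds in $B^\sigma W$.

The first inequality of \eqref{point} holds with $F'$ and $p-1$ in place of $F$ and $p$. If $\sigma>0$, then $p\ge4$ and the second does too. So $F':X^1\to B^\sigma W$ is Lipschitz on bounded sets. If $\tilde u$ is the solution for another datum $\tilde d$, possibly zero, the product rule for $\delta_a$ yields
\[
\|(F'(u)-F'(\tilde u))y\|_{B^\sigma Y}\le C(\gamma)\|u-\tilde u\|_{X^1}\|y\|_{X^\sigma}.
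\]

Since $F$ is Lipschitz on bounded subsets of $H^1$, the map $d\mapsto d'$ from $\cD^s$ to $\cD^\sigma$ is Lipschitz on bounded sets. No compatibility condition arises, because $\sigma<\frac12$. By Proposition \ref{lin}, for $\theta$ small in terms of $\gamma$, the right side of \eqref{yeq} is a contraction of $X^\sigma$ with ratio $\frac12$. Its fixed point $y$ equals $u_t$ on $I$ by Lemma \ref{strong}, and
\[
\|y\|_{X^\sigma}\le C\|d'\|_{\cD^\sigma},\qquad
\|y-\tilde y\|_{X^\sigma}\le C\|d'-\tilde d'\|_{\cD^\sigma}+C(\gamma)\|u-\tilde u\|_{X^1}\|y\|_{X^\sigma}.
\]
Hence $u_{xx}=-iy-F(u)$ lies in $C(I;H^\sigma)$ and is Lipschitz in $d$ on bounded sets.
\end{proof}

\subsection{Proof of Theorems \ref{T1}--\ref{T3}}

\emph{Existence and dependence.} Let $s_0=\min(s,1)$, and enlarge $\gamma$ so that the extended data satisfy $\|d\|_{\cD^{s_0}}<\gamma$. If $s\ge2$, use Proposition \ref{high}. If $s<2$, take $\theta$ so small that Proposition \ref{contr} applies to both pairs of indices $(s_0,s)$ and $(s_0,1)$. We may assume $\theta\le T$, and we put $T^*=\theta$. This gives a weak solution $u\in C(I;H^s)$ that is Lipschitz in the data and lies in $X\cap Z$. For $s>\frac12$ it has trace $h$, since $u-w_h$ vanishes on $\partial\Omega$. On the half line, the $L^qL^r$ bounds follow from $u\in X$ by H\"older's inequality.

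\emph{Uniqueness of weak solutions.} Let $u,v$ be weak solutions with the same data on $I'=[0,\theta']\subset I$, whose extensions by zero lie in $Z$. With $m$ close enough to $1$, this covers each uniqueness class in Theorems \ref{T1} and \ref{T2}. Then $F(u),F(v)\in Y$, so $u,v\in X$ and $u-v=G(1_{I'}(F(u)-F(v)))$ on $I'$ by Proposition \ref{lin}. Suppose that $u=v$ on $[0,t_0]$, and let $J=[t_0,t_0+\tau]\cap I'$. By \eqref{B2}, \eqref{holder} and \eqref{point},
\[
\|1_J(u-v)\|_X\le C\tau^\epsilon\big(\|u\|_Z+\|v\|_Z\big)^{p-2}\|1_J(u-v)\|_X .
\]
For a small $\tau$ independent of $t_0$, this forces $u=v$ on $J$. Hence $u=v$ on $I'$.

\emph{The solution is mild.} Only $s<2$ needs proof. Choose Schwartz functions $h_n\to h$ in $H^{b+s/2}$, and $\psi_n\in H^2_D$ with $\psi_n\to\phi-w_h(\cdot,0)$ in $H^s_D$. Then
\begin{equation}\label{approx}
d_n=\big(\psi_n+w_{h_n}(\cdot,0),\,h_n\big)\in\cD^2,\qquad d_n\to d\ \text{ in }\cD^s .
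\end{equation}
For large $n$, the iterates for $d_n$ converge in $X^1$ by our choice of $\theta$. By Lemma \ref{strong}, the corresponding solutions are strong on all of $I$. They converge to $u$ in $C(I;H^s)$ by Lipschitz dependence.

\emph{Uniqueness of mild solutions.} Strong solutions are bounded weak solutions, so they are unique. This settles $s\ge2$. For $s<2$, let $v$ be a mild solution with strong approximants $v_n$. Extend their boundary values to $\R$ so that their data converge to $d$ in $\cD^s$. For large $n$, uniqueness of weak solutions shows that $v_n$ is the solution of Proposition \ref{contr} for these data. Lipschitz dependence gives $v_n\to u$, and so $v=u$. \qed

\section{Global well-posedness}

For $s\ge1$, the existence time found above depends on the data only through $\|d\|_{\cD^1}$. An $H^1$ bound is therefore all that is needed.

\begin{proposition}\label{apriori}
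Let $p$ and $\lambda$ be as in Theorem \ref{T4}. Let $u$ be a strong solution on $[0,T']$, $T'\le T$, with smooth $h$ and $\|\phi\|_{H^1}+\|h\|_{H^1(\R)}\le\gamma$. Then $\|u(t)\|_{H^1}\le C(\gamma,T)$ on $[0,T']$.
\end{proposition}

\begin{proof}
Let $\eta=-1$ on the half line and $\eta=2x/\pi-1$ on the interval. Then $[\eta|u_x|^2]$ is the sum of $|u_x|^2$ over $\partial\Omega$. The mass, energy and momentum identities, used in the same way in \cite{CB,BSZ}, are
\begin{align*}
\frac d{dt}\|u\|_2^2&=-2\im[\bar hu_x],\\
\frac d{dt}\Big(\|u_x\|_2^2-\frac{2\lambda}p\|u\|_p^p\Big)&=2\re[\bar h'u_x],\\
\frac d{dt}\im\int_\Omega\eta\bar uu_x\,dx+[\eta|u_x|^2]&=\eta'\Big(2\|u_x\|_2^2-\lambda\frac{p-2}p\|u\|_p^p\Big)\\
&\quad+\Big[\eta\im(\bar hh')-\frac{2\lambda}p\eta|h|^p-\eta'\re(\bar hu_x)\Big].
\end{align*}
To obtain them for a strong solution, form difference quotients in $t$ and move the $x$-derivative off $\delta_au$ by parts. Then let $a\to0$ and substitute $u_t=i(u_{xx}+F(u))$.

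Let $J\subset[0,T']$ be an interval of length at most $\tau\le1$, with left endpoint $t_0$. Put
\[
\mu=\sup_J\|u\|_2,\qquad K^2=1+\sup_J\big(\|u\|_{H^1}^2+\|u\|_p^p\big),\qquad N^2=\int_J[\eta|u_x|^2]\,dt .
\]
Below, $C$ depends only on $\gamma,p,\lambda$, while $C_0$ may also depend on a bound for $\|u(t_0)\|_{H^1}$. Integrating the three identities gives
\begin{gather*}
\mu^2\le C_0+C\tau^{1/2}N,\qquad N^2\le C(1+\mu K+\eta'K^2),\\
K^2\le C_0+CN+C\max(\lambda,0)\sup_J\|u\|_p^p .
\end{gather*}
In particular $N\le CK$. If $\lambda<0$, it follows that $K\le C_0$.

Let $\lambda>0$. The first two inequalities give $\mu\le C_0+C\tau^{1/4}K^\nu$. Here $\nu=\frac12$ on the interval, and $\nu=\frac13$ on the half line, where $\eta'=0$ and Young's inequality applies. In both cases the hypothesis on $p$ says exactly that $\nu\frac{p+2}2+\frac{p-2}2\le2$. Therefore
\[
\|u\|_p^p\le\mu^2\|u\|_\infty^{p-2}\le C\mu^{(p+2)/2}K^{(p-2)/2}\le C_0K+C\tau^{(p+2)/8}K^2 .
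\]
For $\tau$ small in terms of $\gamma,p,\lambda$ alone, we again get $K\le C_0$. At most $T/\tau+1$ such intervals cover $[0,T']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Approximate $d$ in $H^1\times H^1$ by data $d_n$ of the form \eqref{approx}. Translating $h_n$ in time does not change its norms. So Propositions \ref{high} and \ref{apriori} continue the corresponding strong solutions to $[0,T]$, in steps of a length independent of $n$. By Proposition \ref{contr}, applied step by step, they converge in $C([0,T];H^1)$ to a solution $u$ with data $d$ and the same $H^1$ bound.

Now apply Proposition \ref{contr} with $s_0=1$ if $s<2$, or Proposition \ref{high} if $s\ge2$, on successive intervals. Their length is fixed by the $H^1$ bound. After finitely many steps, uniqueness gives $u\in C([0,T];H^s)$, with Lipschitz dependence on the data.
\end{proof}

\section{Appendix}

The following lemma, used in Proposition \ref{lin}, is a classical consequence of Hardy's inequality. We include a direct proof for our norms.

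\begin{lemma}\label{cut}
If $Y=\cL^mL^r$ and $0\le s<2/m$, then $\|1_Jf\|_{B^sY}\le C\|f\|_{B^sY}$ uniformly over time intervals $J$.
\end{lemma}

\begin{proof}
We may assume $s>0$. Put $\omega(a)=\|\delta_af\|_Y$ and $N(a)=\sup_t\|f\|_{L^m(t,t+a;L^r)}$. Since $\delta_a1_J$ is supported in two intervals of length $a$,
\[
\|\delta_a(1_Jf)\|_Y\le\omega(a)+2N(a).
\]
For $a\le1$, the norms of $f$ on $(t,t+a)$ and on $(t+a,t+2a)$ differ by at most $\omega(a)$, and the smaller is at most $2^{-1/m}N(2a)$. Hence
\[
N(a)\le\omega(a)+2^{-1/m}N(2a).
\]
For $0<c<1$, let $A_c<\infty$ be the norm of $N$ in $L^2((c,1),a^{-1-s}da)$. As $N(2)\le2\|f\|_Y$, we get
\[
A_c\le C\|f\|_{B^sY}+2^{s/2-1/m}A_c .
\]
The last term can be absorbed because $s<2/m$. Let $c\to0$.
\end{proof}

\begin{example}
The exponent $b=\frac12$ on the interval cannot be lowered, as was shown in \cite{BSZ}. Here is a quick check. Take the unforced linear equation with $\phi=0$, $h_1=te^{-in^2t}$ and $h_2=0$. Identity \eqref{weak} with $\psi=\sin nx$ gives $|\langle u(t),\sin nx\rangle|=nt^2/2$, whereas $\|h_1\|_{H^\alpha(0,T)}\le Cn^{2\alpha}$ for $\alpha\ge0$. So a bound $\|u\|_{L^2(\Omega\times(0,T))}\le C\|h\|_{H^\alpha(0,T)}$ requires $\alpha\ge\frac12$.
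\end{example}

\end{document}
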